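\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calS}{\mathcal S}
\newcommand{\BHT}{\textnormal{\bf BHT}}
\newcommand{\T}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\size}{\operatorname{size}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Zin}{Z_{\mathrm{in}}}
\newcommand{\Zout}{Z_{\mathrm{out}}}

\title[A short proof of the weak $L^{2/3}$ bound]
{A short proof of the weak $L^{2/3}$ bound\\ for the bilinear Hilbert transform}
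\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Plinio and Hu recently showed that the bilinear Hilbert transform maps
$L^{p_1}\times L^{p_2}$ into $L^{2/3,\infty}$ when $1<p_1,p_2<2$ and
$1/p_1+1/p_2=3/2$. We give a short proof, which dispenses with the $L^p$
forest estimate at the center of both arguments. The only result quoted from
time--frequency analysis is the classical weak $L^2$ bound for the wave-packet
transform.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bilinear Hilbert transform of $f_1,f_2\in\calS(\R)$ is the function
\[
 \BHT(f_1,f_2)(x)=\operatorname{p.v.}\int_\R f_1(x-u)f_2(x+u)\,\frac{du}{u}.
\]
We give a new proof of the following theorem of Di Plinio~\cite{DP} and
Hu~\cite{Hu}.

\begin{thm}\label{thm:main}
Suppose that $1<p_1,p_2<2$ and $1/p_1+1/p_2=3/2$. Then
\begin{equation}\label{eq:main}
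 \norm{\BHT(f_1,f_2)}_{L^{2/3,\infty}}
 \lesssim_{p_1,p_2}\norm{f_1}_{p_1}\norm{f_2}_{p_2},
 \qquad f_1,f_2\in\calS(\R).
\end{equation}
In particular, $\BHT$ has a unique bounded bilinear extension from
$L^{p_1}(\R)\times L^{p_2}(\R)$ to $L^{2/3,\infty}(\R)$.
\end{thm}

Answering a question of Calder\'on, Lacey and Thiele~\cite{LT97,LT99} proved
that $\BHT$ maps $L^{q_1}\times L^{q_2}$ into $L^r$ if $1<q_1,q_2<\infty$ and
$1/r=1/q_1+1/q_2<3/2$. Muscalu, Tao, and Thiele~\cite{MTT} extended this to a
class of multipliers singular along a line. The endpoint $r=2/3$ was reached in
several stages.

\begin{itemize}
\item Bilyk and Grafakos~\cite{BG} obtained restricted weak-type bounds with a
logarithmic loss.
\item Demeter and Di Plinio~\cite{DDP} proved a bound without loss for the
Walsh model, with one input dominated by a characteristic function.
\item Di Plinio and Thiele~\cite{DPT} reduced the loss for $\BHT$ to a double
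logarithm.
\item Di Plinio~\cite{DP} and Hu~\cite{Hu} removed the loss. The result
of~\cite{DP} covers the whole bilinear class of~\cite{MTT}, which we do not
consider here.
\end{itemize}

The proofs in~\cite{DP,Hu} share an outline. They first treat an arbitrary
$f_1\in L^{p_1}$ together with $|f_2|\le\one_{F_2}$, and then interpolate. The
hard step is a sharp estimate for a forest of tiles tested against an $L^{p_1}$
function. It is obtained in~\cite{DP} from a refined multi-frequency
Calder\'on--Zygmund decomposition, and in~\cite{Hu} from a bound for the suprema
of packet sums on Whitney intervals.

Our observation is that this step can be omitted. The interpolation cuts
\emph{both} inputs into bounded pieces supported on sets of finite measure, and
nothing is lost if such pieces are measured only in $L^1$ and $L^2$. It is
therefore enough to bound the weak $L^{2/3}$ quasi-norm of the output by
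\begin{equation}\label{eq:mult}
 \bigl(\norm{f_1}_1\norm{f_2}_2\bigr)^{\theta}
 \bigl(\norm{f_1}_2\norm{f_2}_1\bigr)^{1-\theta},\qquad 0<\theta<1.
\end{equation}
This bound follows from the standard tools. Packets located over the exceptional
set are handled by Plancherel's theorem, one scale at a time. For the other
packets, a single tree selection leads to a series in which all but boundedly
many terms decay geometrically, when $f_1$ and $f_2$ have comparable supports.
In general the only loss is a logarithm of the ratio of the two products
in~\eqref{eq:mult}, and the geometric mean absorbs it.

\begin{rem}
The individual tools are not new, and we record where they come from. The
continuous model and the tree estimate follow Do and Thiele~\cite{DT}; see also
Di Plinio and Ou~\cite{DPO}. Lemma~\ref{lem:size} is a continuous form of the
usual bound for the size by the maximal function; compare
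\cite[Lemma~3.5]{DPT}. The separate treatment of interior packets is modeled on
\cite[Proposition~6.1]{DPT} and~\cite[Section~5.1]{Hu}. The summation in
Lemma~\ref{lem:exterior} is that of the size--energy inequality
\cite[Proposition~6.5]{MTTb}, with the exponent of the third size equal to zero.
Section~\ref{sec:completion} is the interpolation argument of Christ~\cite{Chr}
and Janson~\cite{Jan}, as used for this problem in~\cite{DP,Hu}. What we add is
that these tools already give~\eqref{eq:mult}, and hence the endpoint.

Apart from textbook real analysis, we quote only Theorem~\ref{thm:DT}. It is the
continuous version of the $L^2$ selection lemma \cite[Lemma~7.7]{MTT}, which
\cite{DP,Hu} also quote. We use neither a discretization nor the Lacey--Thiele
bounds.
\end{rem}

Section~\ref{sec:prelim} sets up the notation. In Section~\ref{sec:reduction}
we reduce the bound~\eqref{eq:mult} to a model estimate and define trees and
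sizes. Section~\ref{sec:size} bounds the size away from the exceptional set,
Section~\ref{sec:model} proves the model estimate, and
Section~\ref{sec:completion} derives Theorem~\ref{thm:main}.

The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on the
function $\phi$ fixed below and on any parameters shown as subscripts.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and maximal functions}
We write $\widehat f(\xi)=\int f(x)e^{-ix\xi}\,dx$,
$\psi_t(x)=t^{-1}\psi(x/t)$, and
$\norm h_{L^{2/3,\infty}}=\sup_{\lambda>0}\lambda|\{|h|>\lambda\}|^{3/2}$.
Let $M$ be the uncentered Hardy--Littlewood maximal operator. The set
$\{Mf>\lambda\}$ is open and has measure at most $2\norm f_1/\lambda$. Clearly
\begin{equation}\label{eq:ball}
 \int_{|x-y|\le r}|f(x)|\,dx\le2(r+|y-z|)\,Mf(z),\qquad y,z\in\R,\quad r>0.
\end{equation}
Summing over $r=2^kt$, $k\ge0$, we obtain for each Schwartz function $\psi$
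\begin{equation}\label{eq:max}
 (|f|*|\psi_t|)(y)\lesssim_\psi\Bigl(1+\frac{|y-z|}t\Bigr)Mf(z).
\end{equation}

\subsection{Wave packets}
Fix $\phi\in\calS(\R)$ such that $\widehat\phi$ is even, nonnegative, supported
in $(-2^{-16},2^{-16})$, and positive at $0$. Let $Z=\R\times\R\times(0,\infty)$,
with Lebesgue measure $dy\,d\eta\,dt$. The \emph{wave-packet transform} of
$f\in L^2(\R)$ is
\[
 Wf(y,\eta,t)=\int_\R f(y-x)\phi_t(x)e^{i\eta x}\,dx,\qquad (y,\eta,t)\in Z.
\]
With $(\gamma_1,\gamma_2,\gamma_3)=(1,1,-2)$ and
$(\delta_1,\delta_2,\delta_3)=(\frac12,-\frac12,0)$, put
\[
 W_jf(y,\eta,t)=Wf(y,\gamma_j\eta+\delta_j/t,t),\qquad j=1,2,3.
\]
The triangle inequality and Plancherel's theorem give
\begin{equation}\label{eq:onescale}
 |W_jf(y,\eta,t)|\le(|f|*|\phi_t|)(y),\qquad
 \int_\R|W_jf(y,\eta,t)|^2\,d\eta\le\frac{2\pi}t\bigl(|f|^2*(\phi^2)_t\bigr)(y).
\end{equation}

\section{Reductions and the wave-packet model}\label{sec:reduction}

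\subsection{Reduction to a wave-packet model}
Let $\kappa(u)=\int\phi(w+u)\phi(w-u)\phi(w)\,dw$, an even Schwartz function.
For $R>1$ define
\[
 B_R(f_1,f_2)(x)=\int_\R f_1(x-u)f_2(x+u)K_R(u)\,du,\qquad
 K_R(u)=\int_{1/R}^Re^{iu/t}\kappa(u/t)\,\frac{dt}{t^2}.
\]
Since $K_R\in L^1\cap L^\infty$, the operator $B_R$ maps $L^2\times L^2$ into
$L^1\cap L^\infty$.

\begin{lem}\label{lem:model}
There is $c>0$ such that, for all $f_1,f_2\in\calS(\R)$ and $x\in\R$,
\begin{equation}\label{eq:limit}
 \lim_{R\to\infty}\bigl(B_R(f_1,f_2)(x)-B_R(f_2,f_1)(x)\bigr)
 =2ic\,\BHT(f_1,f_2)(x).
\end{equation}
Moreover, for all $f_1,f_2,f_3\in L^1\cap L^2$ and $R>1$,
\begin{equation}\label{eq:form}
 \Bigl|\int_\R B_R(f_1,f_2)f_3\Bigr|\le\int_Z\prod_{j=1}^3|W_jf_j|.
\end{equation}
\end{lem}

\begin{proof}
The difference in~\eqref{eq:limit} has the odd kernel $K_R(u)-K_R(-u)$, so it
equals
\[
 2i\int_0^\infty\frac{f_1(x-u)f_2(x+u)-f_1(x+u)f_2(x-u)}{u}
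 \Bigl(\int_{u/R}^{uR}\kappa(v)\sin v\,dv\Bigr)du.
\]
Dominated convergence gives~\eqref{eq:limit} with
$c=\int_0^\infty\kappa(v)\sin v\,dv$. To see that $c>0$, note that
\[
 \kappa(u)=\frac1{4\pi^2}\iint\widehat\phi(\xi_1)\widehat\phi(\xi_2)
 \widehat\phi(\xi_1+\xi_2)e^{iu(\xi_1-\xi_2)}\,d\xi_1\,d\xi_2.
\]
Thus $\widehat\kappa$ is nonnegative, nonzero, and supported in
$[-\frac12,\frac12]$. Define $h\in\calS(\R)$ by
$\widehat h(\xi)=\widehat\kappa(\xi)/(1-\xi^2)$. Then $h+h''=\kappa$, and
integration by parts gives $c=h(0)>0$.

For~\eqref{eq:form}, fix $y,t$ and let
$h_j(x)=f_j(y-x)\phi_t(x)e^{i\delta_jx/t}$, so that
$W_jf_j(y,\eta,t)=\widehat{h_j}(-\gamma_j\eta)$. By Parseval's identity,
\[
 \int_\R\prod_{j=1}^3W_jf_j(y,\eta,t)\,d\eta
 =2\pi\iint h_1(w+u)h_2(w-u)h_3(w)\,du\,dw.
\]
Substituting $w=y-x$ and integrating the right side in $y$, we get
\[
 2\pi\iint f_1(x-u)f_2(x+u)f_3(x)\,e^{iu/t}\,t^{-2}\kappa(u/t)\,du\,dx.
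\]
Integration over $1/R<t<R$ now yields~\eqref{eq:form}.
\end{proof}

\subsection{Reduction to a trilinear estimate}
For $f_1,f_2\in L^1\cap L^2$, write
\[
 X=\norm{f_1}_1\norm{f_2}_2,\qquad Y=\norm{f_1}_2\norm{f_2}_1.
\]
The precise form of the bound~\eqref{eq:mult} is as follows.

\begin{prop}\label{prop:key}
For $0<\theta<1$, $R>1$, and $f_1,f_2\in L^1\cap L^2$,
\[
 \norm{B_R(f_1,f_2)}_{L^{2/3,\infty}}\lesssim_\theta X^\theta Y^{1-\theta}.
\]
\end{prop}

We may assume that $f_1$ and $f_2$ are nonzero. Given $m>0$, define the open
\emph{exceptional set}
\begin{equation}\label{eq:Omega}
 \Omega=\bigcup_{j=1}^2\bigcup_{q=1}^2
 \Bigl\{M(|f_j|^q)>\frac{16}m\norm{f_j}_q^q\Bigr\},
 \qquad\text{so that}\qquad|\Omega|\le\frac m2.
\end{equation}

\begin{prop}[Model estimate]\label{prop:model}
Let $f_1,f_2,m,\Omega$ be as above. If $|f_3|\le\one_{\R\setminus\Omega}$ and
$0<\norm{f_3}_2^2\le m$, then for $0<\theta<1$,
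\[
 \int_Z\prod_{j=1}^3|W_jf_j|\lesssim_\theta m^{-1/2}X^\theta Y^{1-\theta}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:key} assuming
Proposition~\ref{prop:model}]
Let $\lambda>0$, $E=\{|B_R(f_1,f_2)|>\lambda\}$, and $m=|E|<\infty$. Suppose
$m>0$. Choose $f_3$ with $|f_3|=\one_{E\setminus\Omega}$ and
$B_R(f_1,f_2)f_3\ge0$. By~\eqref{eq:Omega} and~\eqref{eq:form},
\[
 \frac{\lambda m}2\le\int_\R B_R(f_1,f_2)f_3
 \lesssim_\theta m^{-1/2}X^\theta Y^{1-\theta}.
\]
Hence $\lambda m^{3/2}\lesssim_\theta X^\theta Y^{1-\theta}$.
\end{proof}

\subsection{Trees, sizes, and selection}

\begin{defn}
For $x_0,\xi\in\R$ and $s>0$, the \emph{tree} with top $(x_0,\xi,s)$ is
\[
 \T=\T(x_0,\xi,s)=\{(y,\eta,t)\in Z:|y-x_0|\le s-t,\ |\eta-\xi|\le1/t\}.
\]
Its \emph{length} is $s_\T=s$. For $j=1,2,3$, its $j$th \emph{core} is
\[
 \T^j=\{(y,\eta,t)\in\T:|\gamma_jt(\eta-\xi)+\delta_j|\le2^{-8}\}.
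\]
The $j$th \emph{size} of a Borel function $G$ on $Z$ is
\[
 \size_j(G)=\sup_Z|G|
 +\sup_\T\Bigl(\frac1{s_\T}\int_{\T\setminus\T^j}|G|^2\Bigr)^{1/2}.
\]
\end{defn}

Sizes are monotone in $|G|$. The three cores of a tree are pairwise disjoint,
because on them $t(\eta-\xi)$ is within $2^{-8}$ of $-\frac12$, $\frac12$, and
$0$, respectively.

\begin{lem}[Tree estimate]\label{lem:tree}
For every tree $\T$, we have
$\int_\T|G_1G_2G_3|\le3s_\T\prod_{j=1}^3\size_j(G_j)$.
\end{lem}

\begin{proof}
The three sets $\T\setminus(\T^k\cup\T^l)$, $k<l$, cover $\T$. On each of them,
apply Cauchy--Schwarz to $G_kG_l$ and bound the remaining factor by its
supremum.
\end{proof}

The result we quote is the case $p=2$, $b=2^{-8}$ of \cite[Theorem~5.1]{DT},
with the definition of the outer $L^{2,\infty}$ norm written out.

\begin{thm}[Do--Thiele]\label{thm:DT}
Fix $0<\alpha\le1$ and $|\beta|\le0.9$, and define the tents
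\[
 T_{\alpha,\beta}(x_0,\xi,s)
 =\{(y,\eta,t)\in Z:|y-x_0|\le s-t,\ |\alpha(\eta-\xi)+\beta/t|\le1/t\}.
\]
For $f\in L^2(\R)$ and $\sigma>0$, there are countably many tents
$T_{\alpha,\beta}(x_n,\xi_n,s_n)$ with
$\sum_ns_n\lesssim_{\alpha,\beta}\sigma^{-2}\norm f_2^2$ and the following
property. If $F$ equals $0$ on their union and $Wf$ elsewhere, then
$|F|\le\sigma$, and for every $(x_0,\xi,s)$,
\[
 \int_{T_{\alpha,\beta}(x_0,\xi,s)\cap\{|\eta-\xi|>2^{-8}/t\}}|F|^2\le\sigma^2s.
\]
\end{thm}

\begin{lem}[Selection]\label{lem:selection}
For $f\in L^2(\R)$, $\sigma>0$, and $j\in\{1,2,3\}$, there is a union $A$ of
countably many trees, of total length $\lesssim\sigma^{-2}\norm f_2^2$, such
that $\size_j(\one_{Z\setminus A}W_jf)\le\sigma$.
\end{lem}

\begin{proof}
Take $(\alpha,\beta)=(1,-\frac12)$, $(1,\frac12)$, $(\frac12,0)$ for $j=1,2,3$.
The bijection $(y,\eta,t)\mapsto(y,\gamma_j\eta+\delta_j/t,t)$ multiplies
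measure by $|\gamma_j|\ge1$. It maps $\T(x_0,\xi,s)$ onto
$T_{\alpha,\beta}(x_0,\gamma_j\xi,s)$, and the $j$th core onto the part of this
tent where $|\eta-\gamma_j\xi|\le2^{-8}/t$. Apply Theorem~\ref{thm:DT} with
$\sigma/2$.
\end{proof}

\section{The size estimate outside the exceptional set}\label{sec:size}

For an open set $\Omega\ne\R$, put $D(y)=\dist(y,\R\setminus\Omega)$ and split
$Z$ into
\[
 \Zin=\{(y,\eta,t):t<D(y)\},\qquad\Zout=\{(y,\eta,t):t\ge D(y)\}.
\]
The next lemma involves one frequency at a time, so the ordinary
Calder\'on--Zygmund decomposition suffices to prove it.

\begin{lem}\label{lem:size}
If $f\in L^1\cap L^2$ and $Mf\le\sigma$ on $\R\setminus\Omega$, then
$\size_j(\one_{\Zout}W_jf)\lesssim\sigma$ for $j=1,2,3$.
\end{lem}

\begin{proof}
We may take $\sigma=1$. By~\eqref{eq:max}, with $z$ a point of
$\R\setminus\Omega$ nearest to $y$,
\begin{equation}\label{eq:sup}
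 (|f|*|\phi_t|)(y)\lesssim1\qquad\text{whenever }t\ge D(y).
\end{equation}
This bounds the supremum in the size. For the other term, fix
$\T=\T(x_0,\xi,s)$.

\smallskip
\noindent\underline{\textit{Step I: Reduction to one frequency.}}
On $\T\setminus\T^j$, replace $\eta$ by the variable
$\nu=\gamma_jt(\eta-\xi)+\delta_j$. Then $2^{-8}<|\nu|\le2$,
$d\eta=d\nu/(|\gamma_j|t)$, and
\[
 |W_jf(y,\eta,t)|=|(e^{-i\gamma_j\xi\,\cdot}f)*\psi_t(y)|,
 \qquad\text{where }\psi(x)=e^{i\nu x}\phi(x).
\]
The hypothesis depends only on $|f|$. It therefore suffices to show, uniformly
in $\nu$, that
\begin{equation}\label{eq:carleson}
 \iint_\Gamma|f*\psi_t(y)|^2\,\frac{dy\,dt}t\lesssim s,\qquad
 \Gamma=\{(y,t):|y-x_0|\le s,\ D(y)\le t\le s\}.
\end{equation}
Note that $\widehat\psi$ is bounded and supported in
$\{2^{-9}\le|\zeta|\le3\}$, and that
$|\psi_t'(x)|\lesssim t(t+|x|)^{-3}$.

\smallskip
\noindent\underline{\textit{Step II: Localization.}}
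We may assume $\Gamma\ne\varnothing$. Then $D(x_0)\le2s$, and \eqref{eq:ball}
gives $\int_{|x-x_0|\le r}|f|\lesssim r$ for $r\ge s$. So
$f_0=f\one_{\{|x-x_0|\le2s\}}$ satisfies $\norm{f_0}_1\lesssim s$, and for
$(y,t)\in\Gamma$,
\[
 |(f-f_0)*\psi_t(y)|\lesssim\int_{|x-x_0|>2s}\frac{t\,|f(x)|}{|x-x_0|^2}\,dx
 \lesssim\frac ts.
\]
Thus $f-f_0$ contributes $O(s)$ to~\eqref{eq:carleson}.

\smallskip
\noindent\underline{\textit{Step III: The local part.}}
Let $f_0=g+b$, $b=\sum_Qb_Q$, be the Calder\'on--Zygmund decomposition at height
$3$. Here $b_Q$ has mean zero and is supported in an interval $Q$ on which the
average of $|f_0|$ exceeds $3$. Also $|g|\le6$ and
$\norm g_1+\sum_Q\norm{b_Q}_1\lesssim s$. By Plancherel's theorem, the
contribution of $g$ to~\eqref{eq:carleson} is $\lesssim\norm g_2^2\lesssim s$.

Since $Mf>1$ in the interior of $3Q$, for $x\in Q$ and $(y,t)\in\Gamma$ we have
$|Q|\le D(x)\le t+|y-x|$. Hence $|Q|+t+|y-c_Q|\lesssim t+|y-x|$, where $c_Q$ is
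the center of $Q$. The cancellation of $b_Q$ and the bound for $\psi_t'$ now
give
\[
 \iint_\Gamma|b_Q*\psi_t(y)|\,\frac{dy\,dt}t
 \lesssim\norm{b_Q}_1\int_0^\infty\!\!\int_\R
 \frac{|Q|\,dy\,dt}{(|Q|+t+|y-c_Q|)^3}=\norm{b_Q}_1.
\]
Finally, $|b|\le|f|+6$, so $|b*\psi_t(y)|\lesssim1$ on $\Gamma$
by~\eqref{eq:sup}. The contribution of $b$ to~\eqref{eq:carleson} is therefore
$\lesssim\sum_Q\norm{b_Q}_1\lesssim s$.
\end{proof}

\section{Proof of the model estimate}\label{sec:model}

In this section $f_1,f_2,f_3,m,\Omega$ are as in Proposition~\ref{prop:model}.
Since $\min(X,Y)\le X^\theta Y^{1-\theta}$, the proposition follows by adding
the two lemmas below.

\subsection{Packets inside the exceptional set}

\begin{lem}\label{lem:interior}
We have $\int_{\Zin}\prod_{j=1}^3|W_jf_j|\lesssim m^{-1/2}\min(X,Y)$.
\end{lem}

\begin{proof}
Fix $y\in\Omega$ and $t<D(y)$, and set $\rho=D(y)/t>1$. By
\eqref{eq:onescale}, \eqref{eq:max}, and \eqref{eq:Omega},
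\[
 \sup_\eta|W_1f_1|\lesssim\frac{\rho\norm{f_1}_1}m,\qquad
 \int_\R|W_2f_2|^2\,d\eta\lesssim\frac{\rho\norm{f_2}_2^2}{tm}.
\]
As $|f_3|\le1$ and $f_3$ vanishes on $(y-D(y),y+D(y))$, we also have
\[
 \int_\R|W_3f_3|^2\,d\eta\lesssim\frac1t\int_{|x|\ge\rho}\phi(x)^2\,dx
 \lesssim\frac1{t\rho^5}.
\]
By Cauchy--Schwarz,
\[
 \int_\R\prod_{j=1}^3|W_jf_j|\,d\eta\lesssim\frac{m^{-3/2}X}{t\rho}
 =\frac{m^{-3/2}X}{D(y)}.
\]
Integrating over $0<t<D(y)$ and $y\in\Omega$ gives the bound
$|\Omega|m^{-3/2}X\le m^{-1/2}X$. Exchanging the indices $1$ and $2$ gives the
same bound with $Y$.
\end{proof}

\subsection{Packets outside the exceptional set}

\begin{lem}\label{lem:exterior}
For $0<\theta<1$, we have
$\int_{\Zout}\prod_{j=1}^3|W_jf_j|\lesssim_\theta m^{-1/2}X^\theta Y^{1-\theta}$.
\end{lem}

\begin{proof}
Put $G_j=\one_{\Zout}W_jf_j$. By Lemma~\ref{lem:size} and~\eqref{eq:Omega},
\begin{equation}\label{eq:sizes}
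 \size_j(G_j)\lesssim r_j\norm{f_j}_2,\qquad
 r_j:=\frac{\norm{f_j}_1}{m\norm{f_j}_2},\qquad j=1,2.
\end{equation}
For each $n\in\Z$, apply Lemma~\ref{lem:selection} to the three functions $f_j$
with $\sigma=2^{-n}\norm{f_j}_2$. Together, the selected trees have total length
$\lesssim4^n$, and their union $A_n$ satisfies
\begin{equation}\label{eq:levels}
 \size_j(\one_{Z\setminus A_n}G_j)\le2^{-n}\norm{f_j}_2,\qquad j=1,2,3.
\end{equation}
A point $(y,\eta,t)$ at which $G_3\ne0$ lies in $A_n$ for all large $n$,
by~\eqref{eq:levels}. On the other hand, it can lie in $A_n$ only if
$t\lesssim4^n$. Hence the sets $A_{n+1}\setminus A_n$ cover $\{G_3\ne0\}$.

Apply Lemma~\ref{lem:tree} to the functions $\one_{Z\setminus A_n}G_j$ on each
of the trees forming $A_{n+1}$, and sum over these trees and over $n$. By
\eqref{eq:sizes}, \eqref{eq:levels}, and $\norm{f_3}_2\le m^{1/2}$,
\begin{equation}\label{eq:series}
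 \int_Z|G_1G_2G_3|\lesssim m^{1/2}\norm{f_1}_2\norm{f_2}_2
 \sum_{n\in\Z}2^n\min(r_1,2^{-n})\min(r_2,2^{-n}).
\end{equation}
Let $r_-=\min(r_1,r_2)$ and $r_+=\max(r_1,r_2)$. The $n$th term of the series
equals
\[
 2^nr_-r_+\ \text{ if }2^{-n}>r_+,\qquad
 r_-\ \text{ if }r_-<2^{-n}\le r_+,\qquad
 2^{-n}\ \text{ if }2^{-n}\le r_-.
\]
The first and last ranges contribute at most $2r_-$ each. So the series is at
most
\[
 r_-\bigl(5+\log_2(r_+/r_-)\bigr)
 \lesssim_\theta r_-(r_+/r_-)^{\min(\theta,1-\theta)}
 \le r_1^\theta r_2^{1-\theta}
 =\frac{X^\theta Y^{1-\theta}}{m\norm{f_1}_2\norm{f_2}_2}.
\]
Inserting this in~\eqref{eq:series} proves the lemma.
\end{proof}

This establishes Proposition~\ref{prop:model}, and with it
Proposition~\ref{prop:key}.

\section{Completion of the proof}\label{sec:completion}

\subsection{Summation in weak \texorpdfstring{$L^{2/3}$}{L2/3}}
We need the following inequality of Stein, Taibleson, and Weiss~\cite{STW}.

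\begin{lem}\label{lem:STW}
For countably many measurable functions $h_n$,
\[
 \Bigl\|\sum_n|h_n|\Bigr\|_{L^{2/3,\infty}}^{2/3}
 \le4\sum_n\norm{h_n}_{L^{2/3,\infty}}^{2/3}.
\]
\end{lem}

\begin{proof}
Let $S$ be the sum on the right and let $\lambda>0$. The set
$\bigcup_n\{|h_n|>\lambda\}$ has measure at most $\lambda^{-2/3}S$. Off this
set, $\sum_n|h_n|$ agrees with $\sum_n\min(|h_n|,\lambda)$, whose integral over
$\R$ is at most $S\int_0^\lambda\mu^{-2/3}\,d\mu=3\lambda^{1/3}S$. Now use
Chebyshev's inequality.
\end{proof}

\subsection{From Proposition~\ref{prop:key} to Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_1,f_2\in\calS(\R)$. Constants may now depend on $p_1$ and $p_2$.

\smallskip
\noindent\underline{\textit{Step I: Decomposition.}}
Let $f_j^*$ be the decreasing rearrangement of $f_j$. For $j=1,2$ and $k\in\Z$,
set
\[
 f_{j,k}=f_j\one_{\{f_j^*(2^{k+1})<|f_j|\le f_j^*(2^k)\}},\qquad
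 a_{j,k}=2^{k/p_j}f_j^*(2^k).
\]
For fixed $j$, the functions $f_{j,k}$ are disjointly supported and sum to $f_j$
almost everywhere. Since $|\{f_{j,k}\ne0\}|\le2^{k+1}$ and $f_j^*$ is
nonincreasing,
\begin{equation}\label{eq:pieces}
 \norm{f_{j,k}}_q\le2\cdot2^{k/q-k/p_j}a_{j,k}\quad(q=1,2),\qquad
 \sum_ka_{j,k}^{p_j}\le2\norm{f_j}_{p_j}^{p_j}.
\end{equation}
As $K_R$ is integrable and $f_1,f_2$ are bounded, we have
$|B_R(f_1,f_2)|\le\sum_{k,l}|B_R(f_{1,k},f_{2,l})|$ pointwise.

\smallskip
\noindent\underline{\textit{Step II: Summation.}}
Let $\theta_0=2/p_1-1\in(0,1)$, so that $1/p_1=(1+\theta_0)/2$ and
$1/p_2=1-\theta_0/2$. Proposition~\ref{prop:key} and~\eqref{eq:pieces} give
\[
 \norm{B_R(f_{1,k},f_{2,l})}_{L^{2/3,\infty}}
 \lesssim_\theta2^{(\theta-\theta_0)(k-l)/2}a_{1,k}a_{2,l}.
\]
Fix $\varepsilon>0$ with $\theta_0\pm3\varepsilon\in(0,1)$. We use
$\theta=\theta_0-3\varepsilon$ when $k\ge l$, and $\theta=\theta_0+3\varepsilon$
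when $k<l$. By Lemma~\ref{lem:STW},
\[
 \norm{B_R(f_1,f_2)}_{L^{2/3,\infty}}^{2/3}
 \lesssim\sum_{n\in\Z}2^{-\varepsilon|n|}\sum_{l\in\Z}(a_{1,l+n}a_{2,l})^{2/3}
 \lesssim\bigl(\norm{f_1}_{p_1}\norm{f_2}_{p_2}\bigr)^{2/3}.
\]
The last step is H\"older's inequality in $l$, with the conjugate exponents
$3p_1/2$ and $3p_2/2$, followed by~\eqref{eq:pieces}.

\smallskip
\noindent\underline{\textit{Step III: The limit.}}
The bound in Step II is uniform in $R$. It also holds for $B_R(f_2,f_1)$,
because the hypothesis is symmetric in $p_1$ and $p_2$. Thus \eqref{eq:limit}
and Fatou's lemma, applied to the level sets, give~\eqref{eq:main}. The
extension exists and is unique because $\calS(\R)$ is dense in $L^{p_j}(\R)$ and
$L^{2/3,\infty}(\R)$ is a quasi-Banach space.
\end{proof}

\end{document}
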